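\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\poly}{\operatorname{poly}}

\title{Dynamic PageRank: Simpler Algorithms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jayaram, {\L}\k{a}cki, Mitrovi\'c, Onak and Sankowski (ICALP 2024) determined the cost of explicitly maintaining the PageRank of a directed graph that only gains, or only loses, edges. Beyond the time to read the input, $L_1$ error $\alpha$ costs $n\cdot(1/\alpha)^{\Theta(\log\log n)}$ in total, while a factor-two approximation can cost $\Omega(n^{2-\delta})$ over $O(n)$ updates, for every $\delta>0$. We give short, self-contained proofs of these bounds.

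Both lower bounds come from one instance with one free parameter, analyzed directly from the PageRank equation. The multiplicative bound takes the sharper form $n^{2-O(1/\log\log n)}$. For the upper bound we maintain no random walks. We keep one counter and recompute from scratch when it passes a threshold. The resulting algorithm also works against an adaptive adversary.
\end{abstract}

\section{Introduction}

PageRank, proposed by Brin and Page~\cite{BP98} for ordering web pages, scores the vertices of a directed graph by how often a random surfer visits them. In each step the surfer jumps to a uniformly random vertex with probability $\eps$, and otherwise follows a random outgoing edge. The scores form a probability vector $\pi\in\mathbb{R}^n$. When the graph changes over time, one wants to keep an estimate $\tpi$ up to date. We study \emph{explicit} maintenance, in which all $n$ entries of $\tpi$ are written in memory after every update.

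An update sequence is \emph{incremental} if it consists of edge insertions and \emph{decremental} if it consists of edge deletions. The estimate is an \emph{additive $\alpha$ approximation} if $\|\tpi-\pi\|_1\le\alpha$, and a \emph{factor-two approximation} if $\pi_v/2\le\tpi_v\le2\pi_v$ for all $v$.

Bahmani, Chowdhury and Goel~\cite{BCG10} showed that a sample of random walks is cheap to keep up to date when edges arrive in random order, and asked about adversarial orders. Lofgren~\cite{Lof14} found an order on which their algorithm is slow. Jayaram et al.~\cite{JLMOS24} then answered the question for all explicit algorithms. They proved matching lower and upper bounds for additive approximation, and a nearly quadratic lower bound for multiplicative approximation. This paper gives simpler proofs of these three theorems.

\subsection{Our contributions}

Below, $n$ is the number of vertices and $m$ is the number of edges of the largest graph in the sequence. The jump probability $\eps\in(0,1)$ is any fixed constant, and hidden constants may depend on it. The theorems are numbered as in the arXiv version of~\cite{JLMOS24}.

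\subsubsection{Additive Approximation}

\begin{restatable}{theorem}{lbadd}\label{thm:add}
Let $n$ be sufficiently large, and let $\alpha\le(1-\eps)^4/43$ satisfy $1/\alpha=n^{o(1/\log\log n)}$. There is a sequence of $O(n)$ insertions on which explicitly maintaining an additive $\alpha$ approximation takes $n\cdot(1/\alpha)^{\Omega(\log\log n)}$ time. The same holds for deletions.
\end{restatable}

A constant upper limit on $\alpha$ is unavoidable, since the vector with all entries $\eps/n$ always has error exactly $1-\eps$. In~\cite{JLMOS24} the limit is implicit: the proof needs a tree of depth at least one, which there means $\alpha\le(1-\eps)^6/101$. Our range contains that one.

\begin{restatable}{theorem}{ubadd}\label{thm:alg}
For every $\alpha\in(0,1)$, an additive $\alpha$ approximation can be explicitly maintained through any incremental or decremental sequence in total time $O(m)+n\cdot(1/\alpha)^{O(\log\log n)}$. The algorithm succeeds with probability $1-\poly(n)\,e^{-n}$, even against an adaptive adversary.
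\end{restatable}

Jayaram et al.\ obtain this running time against an oblivious adversary. They store random walks in search trees and reroute them after each update, so they must also argue that rerouting preserves the distribution of the walks. Our algorithm needs none of this. It leaves $\tpi$ untouched until the relative changes of the out-degrees, weighted by $\tpi$, add up to a threshold. It then runs a static algorithm again.

\subsubsection{Multiplicative Approximation}

\begin{restatable}{theorem}{lbmult}\label{thm:mult}
For every sufficiently large $n$ there is a sequence of $\Theta(n)$ insertions, starting from the empty $n$-vertex graph, on which explicitly maintaining a factor-two approximation takes $n^{2-O(1/\log\log n)}$ time. Hence the amortized update time is $\Omega(n^{1-\delta})$ for every constant $\delta>0$. The same holds for the reversed sequence of deletions.
\end{restatable}

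The hard instance of~\cite{JLMOS24} routes probability through a tree whose leaves feed two stars in alternation. For the multiplicative bound, the newest leaf has to outweigh all older leaves together. This calls for edge multiplicities growing at a tuned rate, an estimate of what leaks to the older leaves, and a bound on the probability generated inside the tree. The additive bound uses different parameters and a separate calculation.

We instead \emph{switch off} each leaf right after using it, by giving it many self-loops. The distribution of PageRank among the older leaves then no longer matters. One star suffices, the multiplicities simply double, and one lemma gives Theorems~\ref{thm:add} and~\ref{thm:mult} at two values of the depth.

\subsection{Related Work}

Our proofs keep several earlier ideas. A tree that is fed at the root and revealed in depth-first order appears in Lofgren's example~\cite{Lof14}. Jayaram et al.~\cite{JLMOS24} added geometrically growing multiplicities and stars that spread a change over many vertices. Our count of recomputations uses the two ideas behind their running time analysis: long walks may be ignored, and each step of a walk costs a harmonic sum.

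Estimating PageRank from the endpoints of walks is standard~\cite{ALNO07}, and the $L_1$ analysis of an empirical distribution in Proposition~\ref{prop:static} is folklore. Inequality~\eqref{eq:perturb} is a form of the stability bound of Ng, Zheng and Jordan~\cite{NZJ01}. The ratio $\pi_u/\deg(u)$ measures the effect of an update already in~\cite{BCG10}, and Bahmani et al.~\cite{BKMU12} use current PageRank estimates to decide where to probe an evolving graph. Haeupler and Paramonov~\cite{HP26} study walk-based estimates under an adaptive adversary. They bound the estimate of a vertex from above in terms of its largest PageRank so far.

The paper~\cite{JLMOS24} also has two companion results, on the ForwardPush algorithm of~\cite{ZLG16} and on undirected graphs. We do not revisit them.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and gives the static algorithm. Section~\ref{sec:lb} proves both lower bounds. Section~\ref{sec:alg} presents the dynamic algorithm and shows that it is accurate, and Section~\ref{sec:time} bounds its running time. The only outside result we use is Hoeffding's inequality.

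\section{Preliminaries}\label{sec:prelim}

As in~\cite{JLMOS24}, graphs may have self-loops and parallel edges, and PageRank is defined when every out-degree $\deg(u)$ is positive. We assume $m\le\poly(n)$ and unit-cost arithmetic. Put $\lambda=1-\eps$, let $\sigma$ be the uniform distribution on the vertices, and let $P_{uv}$ be the fraction of the outgoing edges of $u$ that lead to $v$. PageRank is the probability (row) vector with $\pi=\eps\sigma+\lambda\pi P$, that is,
\begin{equation}\label{eq:pr}
\pi_v=\frac{\eps}{n}+\lambda\sum_u\pi_uP_{uv}\qquad\text{for all }v.
\end{equation}
Iterating the equation gives
\begin{equation}\label{eq:series}
\pi=\sum_{i\ge0}\eps\lambda^i\,\sigma P^i .
\end{equation}
So $\pi$ is the distribution of the endpoint of a walk that starts at a uniform vertex and stops with probability $\eps$ before each step. The terms with $i\ge L$ have total mass $\lambda^L$.

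\begin{proposition}[Folklore]\label{prop:static}
Let $\eta\in(0,1)$ and $L=\lceil\ln(4/\eta)/\eps\rceil$. Given adjacency arrays, one can compute in $O(nL/\eta^2)$ time a probability vector $\tpi$ such that $\|\tpi-\pi\|_1\le\eta$ with probability at least $1-e^{-n}$.
\end{proposition}

\begin{proof}
Sample $N=\lceil16n/\eta^2\rceil$ independent walks as above, cutting each off after $L$ steps, and let $\tpi$ be the empirical distribution of their endpoints. A walk ends in a given vertex set $A$ with probability at most $\pi(A)+\lambda^L\le\pi(A)+\eta/4$. By Hoeffding's inequality~\cite{Hoe63}, an average of $N$ independent $0/1$ variables exceeds its mean by more than $a$ with probability at most $e^{-2Na^2}$. Taking $a=\eta/4$, we get $\tpi(A)>\pi(A)+\eta/2$ with probability at most $e^{-2n}$. Now take a union bound over the $2^n$ sets, and use $\|\tpi-\pi\|_1=2\max_A(\tpi(A)-\pi(A))$.
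\end{proof}

\section{Lower Bounds}\label{sec:lb}

Let $n$ be large and $t=\lceil\sqrt{\log_2n}\,\rceil$. The only free parameter of the instance is a depth $d\ge1$. It determines
\[
\gamma=\gamma(d)=\tfrac18(\lambda/2)^{d+3},\qquad
K=K(d)=\lceil1/(\eps\gamma)\rceil,\qquad
s=\lfloor\gamma n\rfloor .
\]
We call $d$ \emph{feasible} if $t^d(2^t+K)\le n$. Fix a feasible $d$. Then $\gamma n\ge\gamma K\ge1$, and so $\gamma n/2\le s\le\gamma n$.

\paragraph{The Graph.}
Let $T$ be a complete $t$-ary tree of depth $d$ with root $r$. The initial graph contains none of the edges of $T$. It consists of
\begin{itemize}
\item the vertices of $T$, each with one self-loop;
\item a set $S$ of $s$ vertices, each with one self-loop, and a vertex $c$ with one edge to each of them;
\item the remaining vertices, called \emph{sources}, each with a single edge to $r$.
\end{itemize}
Since $K\ge1/\gamma\ge128$, we have $|T|\le2t^d\le n/64$ and $s\le n/128$. Thus there are at least $n/2$ sources.

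\paragraph{Update Sequence.}
The insertions are those made by $\textsc{Visit}(r)$.
\begin{framed}
\noindent$\textsc{Visit}(u)$:
\begin{itemize}
\item If $u$ is not a leaf, then for each child $v$ of $u$ in turn, double the out-degree of $u$ by inserting parallel edges $(u,v)$, and call $\textsc{Visit}(v)$.
\item If $u$ is a leaf, insert the edge $(u,c)$ and call the resulting graph \emph{high}. Then insert $K$ self-loops at $u$ and call the resulting graph \emph{low}.
\end{itemize}
\end{framed}
Each of the $t^d$ leaves gains $K+1$ outgoing edges, and each of the fewer than $t^d$ other vertices of $T$ gains $2^t-1$. By feasibility there are at most $n$ insertions.

\begin{lemma}\label{lem:changes}
A vector that stays a factor-two approximation throughout this sequence undergoes at least $t^d\gamma n/4$ changes of entries. So does a vector that stays an additive $3\gamma$ approximation.
\end{lemma}

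\begin{proof}
For $x\in S$, equation~\eqref{eq:pr} reads $\pi_x=\eps/n+\lambda\pi_x+\lambda\pi_c/s$, so
\[
\pi_x=\frac1n+\frac{\lambda\pi_c}{\eps s}.
\]

\emph{High graphs.} Every source has PageRank $\eps/n$, so $\pi_r\ge\eps\lambda/2$. Follow the path from $r$ to the current leaf and on to $c$. At each of its $d+1$ steps, half of the outgoing edges lead to the next vertex of the path. By~\eqref{eq:pr},
\[
\pi_c\ge\eps(\lambda/2)^{d+2},\qquad\text{and hence}\qquad\pi_x\ge16\gamma/s .
\]

\emph{Low graphs.} Every in-neighbor of $c$ has one edge to $c$ and out-degree above $K$. As the entries of $\pi$ sum to one, \eqref{eq:pr} gives
\[
\pi_c\le\eps/n+1/K\le2\eps\gamma,\qquad\text{and hence}\qquad\pi_x\le3\gamma/s .
\]

Now compare the estimates in the high and the low graph of one leaf. A factor-two estimate of $\pi_x$ is at least $8\gamma/s$ in the first and at most $6\gamma/s$ in the second, so all entries in $S$ change. For an additive approximation, the two $L_1$ errors sum to at most $6\gamma$, and each unchanged entry in $S$ contributes at least $13\gamma/s$ to this sum. So fewer than $s/2$ of them are unchanged. In both cases, each of the $t^d$ leaves forces at least $s/2\ge\gamma n/4$ changes during its own call.
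\end{proof}

Every change takes at least one unit of time, so the lemma bounds the running time of every correct execution, randomized or not. The proof only compares pairs of graphs, and therefore applies equally to the reversed sequence of deletions. It remains to choose $d$.

\subsection{Lower Bound for Maintaining Additive Approximation}

\lbadd*

\begin{proof}
Take the largest $d$ with $\alpha\le3\gamma(d)$. Since $3\gamma(1)\ge\lambda^4/43$, we have $d\ge1$, and $d=\Theta(\log(1/\alpha))=o(\log n/\log\log n)$. Thus $t^d$, $2^t$ and $K$ are all $n^{o(1)}$, and $d$ is feasible. For large $n$, Lemma~\ref{lem:changes} gives at least
\[
\frac{t^d\gamma n}{4}=n\cdot\frac{\lambda^3}{256}\Bigl(\frac{\lambda t}{2}\Bigr)^d\ge n\,(\log_2n)^{d/4}=n\cdot(1/\alpha)^{\Omega(\log\log n)}
\]
changes.
\end{proof}

\subsection{Lower Bound for Maintaining Multiplicative Approximation}

\lbmult*

\begin{proof}
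Take the largest feasible $d$, which exists because $d=1$ is feasible for large $n$. Starting from the empty graph, insert the $n-1+s$ edges of the initial graph and then run $\textsc{Visit}(r)$. This makes $\Theta(n)$ insertions. We count no changes before the initial graph is complete, so the treatment of vertices without outgoing edges is irrelevant.

From $t^d\le n$ we get $d=O(\log n/\log\log n)$. Hence $t$, $2^t$, $K(d+1)$ and $1/\gamma(d)$ are all $n^{O(1/\log\log n)}$. As $d+1$ is not feasible,
\[
t^d>\frac{n}{t\,(2^t+K(d+1))}=n^{1-O(1/\log\log n)} .
\]
Lemma~\ref{lem:changes} now gives at least $t^d\gamma n/4=n^{2-O(1/\log\log n)}$ changes.
\end{proof}

\section{Approximating PageRank by Occasional Recomputation}\label{sec:alg}

Consider an incremental or decremental sequence. Set $\eta=\eps\alpha/9$, and let $L$ be as in Proposition~\ref{prop:static}. A \emph{rebuild} replaces $\tpi$ by the output of that proposition on the current graph, using fresh randomness. It \emph{succeeds} if its error is at most $\eta$.

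For a vertex $u$, let $a_u$ be the smaller and $b_u$ the larger of two numbers: its out-degree at the last rebuild and its current out-degree. The \emph{drift} of $u$ is
\[
\rho_u=\frac{b_u-a_u}{b_u}\in[0,1].
\]

\begin{framed}
\noindent\textbf{Algorithm.} Rebuild at the start. After each update, rebuild if $\Phi=\sum_u\tpi_u\rho_u$ exceeds $3\eta$.
\end{framed}

An update changes one term of $\Phi$ and one adjacency array, where a deleted edge is overwritten by the last entry. So it takes $O(1)$ time apart from the rebuild. A rebuild also records the out-degrees and resets $\Phi$ to zero, in $O(n)$ time.

Let $P$ and $\pi$ refer to the graph at the last rebuild. If that rebuild succeeded, then because the drifts lie in $[0,1]$,
\begin{equation}\label{eq:phi}
\Bigl|\Phi-\sum_u\pi_u\rho_u\Bigr|\le\eta .
\end{equation}

\begin{lemma}\label{lem:correct}
If all rebuilds succeed, then $\tpi$ is an additive $\alpha$ approximation after every update.
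\end{lemma}

\begin{proof}
Let $P'$ and $\pi'$ refer to the current graph. The old and the current sets of outgoing edges of $u$ are nested, of sizes $a_u$ and $b_u$ in some order. The uniform distributions on them are at $L_1$ distance $2\rho_u$, so row $u$ of $P'-P$ has $L_1$ norm at most $2\rho_u$. Subtracting the two PageRank equations gives
\[
\pi'-\pi=\lambda(\pi'-\pi)P'+\lambda\pi(P'-P).
\]
Multiplication by the stochastic matrix $P'$ does not increase the $L_1$ norm, so
\begin{equation}\label{eq:perturb}
\eps\,\|\pi'-\pi\|_1\le2\sum_u\pi_u\rho_u .
\end{equation}
Once an update has been processed, $\Phi\le3\eta$, and by~\eqref{eq:phi} the right side is at most $8\eta$. Therefore $\|\tpi-\pi'\|_1\le\eta+8\eta/\eps\le\alpha$.
\end{proof}

\section{Near-Optimal Additive Approximation Algorithm}\label{sec:time}

It remains to count the rebuilds. We find a single vector $y$ that dominates every PageRank vector in the sequence, up to a small tail, and charge the rebuilds to it. Let $H=\sum_{k=1}^m1/k=O(\log n)$.

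\begin{lemma}\label{lem:count}
If all rebuilds succeed, then there are at most $H^L/\eta$ of them after the first.
\end{lemma}

\begin{proof}
After the sequence has ended, number the outgoing edges of each vertex $u$ so that the edges present at any time are the first $\deg(u)$. This is possible because the edge sets are nested. Give the $k$-th edge weight $1/k$, and let $W_{uv}$ be the total weight of the edges from $u$ to $v$. Each row of $W$ sums to at most $H$. Whenever the $k$-th edge of $u$ is present, $1/\deg(u)\le1/k$. Hence $P\le W$ entrywise for every graph in the sequence. Define
\[
y=\sum_{i<L}\eps\lambda^i\,\sigma W^i,\qquad\text{so that}\qquad\|y\|_1\le H^{L-1}.
\]
By~\eqref{eq:series}, every PageRank vector in the sequence is entrywise at most $y$ plus a nonnegative vector of mass $\lambda^L\le\eta$. So when a rebuild is triggered, \eqref{eq:phi} gives
\begin{equation}\label{eq:charge}
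\sum_uy_u\rho_u\ \ge\ \sum_u\pi_u\rho_u-\eta\ \ge\ \Phi-2\eta\ >\ \eta .
\end{equation}
On the other hand, $\rho_u\le\sum_{a_u<k\le b_u}1/k$. The out-degree of $u$ is monotone in time, so the intervals $(a_u,b_u]$ at different triggers are disjoint. The drifts of $u$ at all triggers therefore sum to at most $H$. Summing~\eqref{eq:charge} over the triggers shows that there are at most $H\|y\|_1/\eta\le H^L/\eta$ of them.
\end{proof}

\ubadd*

\begin{proof}
If $\alpha\ge1-\eps$, output the fixed vector $\eps\sigma$. Otherwise run the algorithm of Section~\ref{sec:alg}. In this case $\ln(1/\alpha)>\eps$, so $L=O(\log(1/\alpha))$ and $1/\eta=(1/\alpha)^{O(1)}$.

Conditioned on the past, each rebuild fails with probability at most $e^{-n}$, however the updates were chosen. There are at most $m+1$ rebuilds, so all succeed with probability $1-\poly(n)\,e^{-n}$. On this event the output is always accurate by Lemma~\ref{lem:correct}. By Lemma~\ref{lem:count} and Proposition~\ref{prop:static}, the total time is
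\[
O(m)+\Bigl(1+\frac{H^L}{\eta}\Bigr)\cdot O\Bigl(\frac{nL}{\eta^2}\Bigr)=O(m)+n\cdot(1/\alpha)^{O(\log\log n)} .
\]
Halting when this budget is exceeded makes the time bound hold on every execution.
\end{proof}

\begin{remark*}
The proof also covers graphs in which a vertex has no outgoing edges and is treated as having a self-loop for that time. Put $\rho_u=0$ when $b_u=0$, and replace $W$ and $H$ by $W+I$ and $H+1$.
\end{remark*}

\end{document}
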